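\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nd}{\mathrm{nd}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}

\title{On the secondary term for cubic function fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Ahlquist's asymptotic formula for the number of cubic extensions of $\fq(T)$ of discriminant $Y$, including the explicit secondary term and the error term $O(Y^{2/3+\epsilon})$. The main simplification is that the most singular terms of the dual sum need not be evaluated, because the M\"obius function sums to zero over the divisors of any fixed degree $d\geq 3$. The other dual terms are bounded by linear algebra, and all constants are read off from one rational function.
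\end{abstract}
\maketitle

\section{Introduction}
Let $N^\pm(Y)$ be the number of isomorphism classes of cubic number fields $L$ with $0<\pm\Disc(L)\leq Y$. Davenport and Heilbronn \cite{DH} showed that $N^\pm(Y)$ is asymptotic to a constant multiple of $Y$. Roberts \cite{Roberts} predicted a second term of order $Y^{5/6}$, and his prediction was confirmed by Bhargava, Shankar and Tsimerman \cite{BST} and by Taniguchi and Thorne \cite{TT}. Bhargava, Taniguchi and Thorne \cite{BTT} then reached
\begin{equation*}
N^\pm(Y)=C_1^\pm Y+C_2^\pm Y^{5/6}+O\big(Y^{2/3+\epsilon}\big),
\end{equation*}
and Ahlquist \cite{A2} has recently lowered the exponent $2/3$.

This paper concerns the same question over $K=\fq(T)$, where $q$ is a fixed prime power coprime to $6$. The norm of the discriminant of a cubic extension of $K$, with the prime at infinity included, is an even power of $q$. Let $\mathcal{F}(Y)$ be the set of isomorphism classes of cubic field extensions of $K$ for which this norm equals $Y$. The leading term of $\#\mathcal{F}(Y)$ goes back to Datskovsky and Wright \cite{DW}. The secondary term was first studied by Zhao \cite{Zhao}, whose argument has a gap (see \cite[Section 1.4]{Kural}). It was established independently by Kural \cite{Kural}, with error $O(Y^{3/4+\epsilon})$, and by Ahlquist \cite[Theorem 1.1]{A1}, in the following form.

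\begin{theorem}\label{main}
Let $Y=q^M$ with $M\geq 0$ even. For every $\epsilon>0$,
\begin{equation*}
\#\mathcal{F}(Y)=\frac{(q^2-1)(q^3-1)}{q^4(q-1)}\,Y-\frac{q^2-1}{q}\,C_2(M)\,Y^{5/6}+O\big(Y^{2/3+\epsilon}\big),
\end{equation*}
where
\begin{equation*}
C_2(M)=\begin{cases}
q^{-2}(q+1), & M\equiv 0 \bmod 3,\\
q^{-4/3}, & M\equiv 1 \bmod 3,\\
q^{-5/3}(q+1), & M\equiv 2 \bmod 3.
\end{cases}
\end{equation*}
\end{theorem}

Our purpose is to give a much shorter proof of this theorem. Beyond basic algebra and the divisor bound, we quote three classical facts: vector bundles on $\PP$ split, cubic rings correspond to binary cubic forms, and the lattice classes in a plane over a discretely valued field form a tree. No theorem on counting fields or forms is quoted, and we use neither class field theory nor the Riemann Hypothesis.

\subsection{Outline}
Section \ref{prel} fixes notation. In Section \ref{rings} we express the number of cubic \'etale algebras through sums
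\begin{equation}\label{shape}
\sum_{\deg D=d}\mu(D)\sum_{f}\lambda_D(f).
\end{equation}
Here $f$ runs over binary cubic forms whose coefficients are polynomials of bounded degrees, and $\lambda_P(f)+1$ is the number of zeros of $f$ modulo $P$. The sieve behind this is the fact that a finite tree has one more vertex than it has edges.

In Section \ref{forms} we estimate \eqref{shape}. For small $d$, summing over the last coefficient of $f$ evaluates it. For large $d$, the trivial bound suffices. In between, Poisson summation turns the inner sum into the number of dual forms $y$ whose Hessian $H(y)$ is divisible by $D$. If $H(y)=0$, this condition holds for every $D$, so $y$ is counted with weight $\sum_{\deg D=d}\mu(D)=0$. The remaining $y$ satisfy two linear equations once $H(y)$ is known up to a factor, and this is enough to bound their number.

In Section \ref{fields} we sum the resulting geometric series and deduce Theorem \ref{main}.

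\subsection{Relation to the work of Ahlquist and of Kural}
Our framework is that of Zhao \cite{Zhao} and Kural \cite{Kural}, who work with cubic forms on vector bundles over $\PP$. The weights $\lambda_D$, a division into three ranges of $d$, and the extraction of the constants from a generating function all appear in \cite{Kural}. There the middle range is treated by interpolation on Hirzebruch surfaces, together with a separate study of reducible curves. The sieve is a version of the discriminant-reducing sieve of \cite[Section 9]{BST}, which is also written in terms of $\lambda_D$ in \cite{A2}. We have not seen it derived from a tree, although it is standard to study local orders as lattices; see for instance \cite[Section 11.2]{OD}.

From \cite{BTT} and \cite{A1} we take the idea of reaching the exponent $2/3$ through the Fourier transform of the number of zeros. This transform was computed in \cite[Proposition 1]{TTOrb}, and we rederive it in \eqref{localfourier}. Sorting cubic forms by their Hessians is classical; see \cite{BS} for a modern application.

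What we add is the treatment of the dual sum in Lemma \ref{dual}, and an arrangement of the count in which that sum contributes only to the error. In \cite{A1} the main terms are extracted from the degenerate dual forms. This requires a fundamental domain for $\mathrm{GL}_2(\fq[T])$, averaging and slicing, and the evaluation of an integral for each splitting type at infinity. The error analysis there also relies on function field analogues of the uniformity estimates \cite[Lemma 34]{BST} and \cite[Proposition 4.5]{BTT}. None of these steps occurs below.

Building on \cite{A1} and using Weil's Riemann Hypothesis, Ahlquist \cite{A2} has since improved the error term in Theorem \ref{main} to $O(Y^{1/2+\epsilon})$. Both of his papers also contain refinements with splitting conditions. We do not reprove those further results.

\subsection{Conventions}
The notations $A\ll B$ and $A=O(B)$ both mean that $\abs{A}\leq CB$ for a constant $C$ depending at most on $q$ and $\epsilon$. The number $\epsilon>0$ is arbitrarily small and may change from line to line. The symbol $\cO$ is reserved for sheaves. All divisors are effective divisors on $\PP$ over $\fq$.

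\section{Preliminaries}\label{prel}
The letter $P$ denotes a prime of $K$, possibly the one at infinity, and $\kappa_P$ is its residue field. For a divisor $D$ we put $\abs{D}=q^{\deg D}$. There are $O(q^d)$ divisors of degree $d$, and the number $\tau(D)$ of divisors dividing $D$ satisfies $\tau(D)\ll\abs{D}^\epsilon$. The zeta function of $K$ is
\begin{equation*}
Z(u)=\sum_D u^{\deg D}=\prod_P\big(1-u^{\deg P}\big)^{-1}=\frac{1}{(1-u)(1-qu)}.
\end{equation*}
Put $\mu_d=\sum_{\deg D=d}\mu(D)$. Then $\sum_d\mu_du^d=1/Z(u)$ is a quadratic polynomial, so
\begin{equation}\label{mobius}
\mu_d=0\qquad\text{for } d\geq 3.
\end{equation}

Let $S_m$ be the space of polynomials in $\fq[T]$ of degree at most $m$, so that $S_m=\{0\}$ for $m<0$. We always regard $S_m$ as the space of global sections of $\cO(m)$. Thus $g\in S_m$ vanishes to order $m-\deg g$ at infinity, and its reduction at infinity is its coefficient of $T^m$. Divisibility and greatest common divisors are understood in this sense. Each divisor of degree $m$ is the divisor of exactly $q-1$ nonzero elements of $S_m$, whence
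\begin{equation}\label{sections}
\sum_{m\geq 0}(\#S_m-1)u^m=(q-1)Z(u).
\end{equation}

Let $D$ be squarefree of degree $d$, and put $\kappa_D=\prod_{P\mid D}\kappa_P$. The reduction maps $S_m\to\kappa_D$ are compatible with multiplication, and the kernel of $S_m\to\kappa_D$ is isomorphic to $S_{m-d}$. Comparing dimensions, we see that
\begin{equation}\label{reduction}
S_m\to\kappa_D\ \text{ is injective for } m\leq d-1 \text{ and surjective for } m\geq d-1.
\end{equation}

We also need the following classical theorem. An elementary proof over any field is given in \cite{HM}.
\begin{theorem}\label{split}
Every vector bundle on $\PP$ is a direct sum of line bundles $\cO(m)$, whose degrees are unique up to order.
\end{theorem}

\section{Cubic rings and maximality}\label{rings}
A cubic ring over a scheme $X$ is a sheaf of commutative $\cO_X$-algebras that is locally free of rank $3$. A binary cubic form over $X$ is a pair $(E,f)$, where $E$ is a vector bundle of rank $2$ and $f$ is a global section of $\mathrm{Sym}^3(E^\vee)\otimes\wedge^2E$. The following version of the classical correspondence is due to Deligne; see \cite[Section 5]{Poonen} or \cite[Section 2]{Wood}.

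\begin{theorem}[The Levi--Delone--Faddeev correspondence]\label{LDF}
Sending $A$ to $E=A/\cO_X$ and $f(v)=v\wedge v^2$ gives a bijection between isomorphism classes of cubic rings and of binary cubic forms over $X$. It preserves automorphism groups and discriminants, and it commutes with base change.
\end{theorem}

Take $X=\PP$. By Theorem \ref{split} we may assume that $E=\cO(-i)\oplus\cO(-j)$ with $i\leq j$. The forms on $E$ make up the space
\begin{equation*}
V_{i,j}=\big\{f_0x^3+f_1x^2z+f_2xz^2+f_3z^3:\ f_r\in S_{m_r}\big\},\qquad (m_0,m_1,m_2,m_3)=(2i-j,\ i,\ j,\ 2j-i),
\end{equation*}
and their discriminants lie in $S_{2(i+j)}$. Call $f$ degenerate if its discriminant is zero, and let $V_{i,j}^\nd$ be the set of nondegenerate forms. These correspond to the rings whose generic fibre is \'etale over $K$. Forms with $f_0=f_1=0$ are degenerate, so $V_{i,j}^\nd$ is empty unless $i\geq 0$. The group $\Aut(E)$ is $\mathrm{GL}_2(\fq)$ if $i=j$, and otherwise consists of triangular matrices with diagonal entries in $\fq^*$ and remaining entry in $S_{j-i}$. Its order is therefore $\gamma_{j-i}$, where
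\begin{equation}\label{gamma}
\gamma_0=(q-1)^2q(q+1),\qquad \gamma_k=(q-1)^2q^{k+1}\quad(k\geq 1).
\end{equation}

For a form $f$ and a squarefree divisor $D$, define
\begin{equation*}
\lambda_P(f)=\#\{\text{zeros of $f$ in }\PP(\kappa_P)\}-1,\qquad \lambda_D(f)=\prod_{P\mid D}\lambda_P(f).
\end{equation*}
We use the same notation for the ring corresponding to $f$.

We first sieve at a single prime. Let $R\subset K$ be the local ring at $P$, with uniformiser $\pi$. Let $L$ be a cubic \'etale $K$-algebra and $B$ the integral closure of $R$ in $L$. An order is an $R$-subalgebra $A\subseteq B$ of rank $3$, and its index $\ind A$ is the length of $B/A$.

\begin{lemma}\label{tree}
Summing over all orders $A\subseteq B$, we have
\begin{equation*}
\sum_A t^{\ind A}\big(1-\lambda_P(A)t\big)=\frac{1}{1-t}.
\end{equation*}
\end{lemma}
\begin{proof}
The submodules of colength one in an order $A$ that contain $R$ are the modules $R+Rv+\pi A$, one for each line $\kappa_Pv$ in the plane $A/(R+\pi A)$. Such a module is a ring exactly when it contains $v^2$, that is, when $v\wedge v^2\equiv 0\bmod\pi$. So $A$ has $\lambda_P(A)+1$ suborders of colength one.

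An order $A$ is determined by the lattice $A/R$ in the plane $L/K$. The homothety classes of lattices in this plane are the vertices of a tree, in which the neighbours of the class of a lattice are the classes of its sublattices of colength one \cite[Ch.~II, \S1.1]{Serre}. For $r\geq 0$, let $X_r$ be the subgraph induced on the classes of the orders of index at most $r$. It is finite and nonempty.

The graph $X_r$ is also connected. Indeed, given $A$, choose a basis $e_1,e_2$ of $B/R$ such that $A/R=\langle\pi^\alpha e_1,\pi^\beta e_2\rangle$ with $\alpha\leq\beta$. For $\alpha\leq s\leq\beta$, the order $A+\pi^sB$ contains $A$ and has lattice $\langle\pi^\alpha e_1,\pi^se_2\rangle$. These orders give a path from the class of $B$ to that of $A$. Hence $X_r$ is a tree.

Replacing $A$ by the order $R+\pi A$ preserves its class and raises its index by $2$. So each vertex of $X_r$ is represented by exactly one order of index $r-1$ or $r$. Adjacent vertices have indices of opposite parity, so the edges correspond to the inclusions of an order of index $r$ in one of index $r-1$. Subtracting the number of edges from the number of vertices gives
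\begin{equation*}
1=\sum_{\ind A=r}1+\sum_{\ind A=r-1}1-\sum_{\ind A=r-1}\big(\lambda_P(A)+1\big)=\sum_{\ind A=r}1-\sum_{\ind A=r-1}\lambda_P(A).
\end{equation*}
This is the required equality between the coefficients of $t^r$.
\end{proof}

Let $\Theta(N)$ be the number of isomorphism classes of cubic \'etale $K$-algebras $L$ whose discriminant has degree $2N$, each counted with weight $1/\#\Aut(L)$. For $U\subseteq V_{i,j}$, put
\begin{equation*}
\Sigma_d(U)=\sum_{\deg D=d}\mu(D)\sum_{f\in U}\lambda_D(f).
\end{equation*}

\begin{prop}\label{sieve}
As formal power series,
\begin{equation*}
Z(u)\sum_{N\geq 0}\Theta(N)u^N=\sum_{0\leq i\leq j}\ \sum_{d\geq 0}\frac{\Sigma_d(V_{i,j}^\nd)}{\gamma_{j-i}}\,u^{i+j+d}.
\end{equation*}
\end{prop}
\begin{proof}
Fix $L$, with discriminant of degree $2N$. A cubic ring $A$ over $\PP$ with generic fibre $L$ amounts to a choice of an order $A_P$ at every prime, almost all of index $0$. Its discriminant has degree $2n(A)$, where $n(A)=N+\sum_P\ind(A_P)\deg P$. Multiplying the identities of Lemma \ref{tree} over all $P$, with $t=u^{\deg P}$, we get
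\begin{equation*}
Z(u)u^N=\sum_{A}\sum_D\mu(D)\lambda_D(A)u^{n(A)+\deg D}.
\end{equation*}
Divide by $\#\Aut(L)$ and sum over $L$. By the orbit-stabiliser theorem, each isomorphism class of generically \'etale rings $A$ then has weight $1/\#\Aut(A)$. By Theorem \ref{LDF} and the orbit-stabiliser theorem again, this class corresponds to exactly $\gamma_{j-i}/\#\Aut(A)$ forms in a single set $V_{i,j}^\nd$, where $i+j=n(A)$.
\end{proof}

\section{Counting cubic forms}\label{forms}
Throughout this section we fix $0\leq i\leq j$ and $d\geq 0$, and write
\begin{equation*}
V=V_{i,j},\qquad V^0=\{f\in V: f_0=f_1=0\},\qquad n=i+j,\qquad k=j-i,\qquad N=n+d.
\end{equation*}
If $\deg D=d$, then the number of $f\in V\setminus V^0$ with $D\mid f_0$ is
\begin{equation}\label{Wdef}
W(i,j,d)=q^{3j+3}\big(\#S_{2i-j-d}-1\big)+q^{3j-i+2}\big(\#S_i-1\big).
\end{equation}
The two terms count the forms with $f_0\neq 0$ and with $f_0=0$, respectively. Our aim is the following estimate.

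\begin{prop}\label{key}
We have $\Sigma_d(V^\nd)=\mu_dW(i,j,d)+O\big(q^{k+4N/3+\epsilon N}\big)$.
\end{prop}

\subsection{Two elementary bounds}
\begin{lemma}\label{trivial}
For every $U\subseteq V$ we have $\Sigma_d(U)\ll q^{d+\epsilon N}\#U$.
\end{lemma}
\begin{proof}
It suffices to treat $U=\{f\}$. If $f=0$, the sum is $\mu_dq^d\ll q^d$. Suppose that $f\neq 0$. We have $\abs{\lambda_P(f)}\leq 2$ unless $P\mid f$, in which case $\lambda_P(f)=\abs{P}$. Hence $\abs{\lambda_D(f)}\leq\tau(D)\abs{G}$, where $G=\gcd(D,f)$. As $G$ divides a fixed nonzero coefficient of $f$, and all $m_r\leq 2N$, there are $O(q^{\epsilon N})$ possibilities for $G$. Each of them divides $O(q^d/\abs{G})$ divisors $D$ of degree $d$.
\end{proof}

\begin{lemma}\label{degenerate}
The set $V\setminus V^0$ contains $O(q^{2j})$ degenerate forms.
\end{lemma}
\begin{proof}
Since the characteristic is at least $5$, the repeated factor of such a form $f$ is defined over $K$. By Gauss's lemma, $f=\ell^2\ell'$ for linear forms $\ell,\ell'$ over $\fq[T]$. Give $T,x,z$ the weights $1,k,0$, so that $f$ has weighted degree at most $2j-i$. As $f\notin V^0$, the form $\ell$ involves $x$, so its weighted degree $s$ is at least $k$. The weighted degree of $\ell'$ is then at most $2j-i-2s$. For each $w\geq 0$ there are at most $q^{2w+2}$ linear forms of weighted degree at most $w$. So the number of $f$ is
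\begin{equation*}
\ll\sum_{s\geq k}q^{2s}q^{2(2j-i-2s)}\ll q^{4j-2i-2k}=q^{2j}.\qedhere
\end{equation*}
\end{proof}

\subsection{Fourier analysis}
Let $V^*$ be the set of $y=(y_0,y_1,y_2,y_3)$ with $y_r\in S_{d-2-m_r}$. We define the Hessian of $y$ as the cross product
\begin{equation*}
H(y)=(y_0,y_1,y_2)\times(y_1,y_2,y_3)=\big(y_1y_3-y_2^2,\ \ y_1y_2-y_0y_3,\ \ y_0y_2-y_1^2\big).
\end{equation*}
It lies in $S_{e-k}\times S_e\times S_{e+k}$, where $e=2d-n-4$.

\begin{lemma}\label{poisson}
If $D$ is squarefree of degree $d\geq 1$, then
\begin{equation*}
\sum_{f\in V}\lambda_D(f)=q^{2n+4-d}\,\#\{y\in V^*: D\mid H(y)\}.
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{reduction}, the image of $S_{d-2}$ in $\kappa_D$ is a hyperplane. Let $\psi=\prod_{P\mid D}\psi_P$ be a nontrivial additive character of $\kappa_D$ that is trivial on this hyperplane. Every $\psi_P$ is nontrivial, since otherwise $\psi$ would factor through $\kappa_{D-P}$, onto which $S_{d-2}$ surjects. Hence $(g,w)\mapsto\psi(gw)$ is a perfect pairing on $\kappa_D$. For any integer $m$, the images of $S_m$ and $S_{d-2-m}$ are orthogonal, and by \eqref{reduction} their dimensions add up to $d$. Each is therefore the annihilator of the other. It follows that, for $w\in\kappa_D$,
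\begin{equation}\label{onevar}
\sum_{g\in S_m}\psi(gw)=q^{m+1}\,\#\{y\in S_{d-2-m}: y\equiv w\bmod D\}.
\end{equation}
Indeed, both sides vanish unless $w$ is in the image of $S_{d-2-m}$, and in that case the claim is the evident identity $\#S_m=q^{m+1}\#S_{-2-m}$.

The solutions of $H(w)=0$ in $\kappa_P^4$ form $\abs{P}+1$ lines through the origin, spanned by the vectors $(x^3,x^2z,xz^2,z^3)$ with $(x:z)\in\PP(\kappa_P)$. Write $f\cdot w=\sum_rf_rw_r$. The sum of $\psi_P(f\cdot w)$ over one such line is $\abs{P}$ if $f(x,z)=0$ in $\kappa_P$, and is $0$ otherwise. Adding over the lines counts the origin $\abs{P}$ extra times, so
\begin{equation}\label{localfourier}
\sum_{w\in\kappa_P^4,\ H(w)=0}\psi_P(f\cdot w)=\abs{P}\lambda_P(f).
\end{equation}
Multiply \eqref{localfourier} over $P\mid D$, and sum over each coefficient of $f$ using \eqref{onevar}. Since $\sum_r(m_r+1)=2n+4$, the lemma follows.
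\end{proof}

\subsection{Bounding the dual sum}
\begin{lemma}\label{dual}
If $3\leq d\leq 2n$, then $\Sigma_d(V)\ll q^{k+2d+\epsilon N}$.
\end{lemma}
\begin{proof}
By Lemma \ref{poisson},
\begin{equation*}
\Sigma_d(V)=q^{2n+4-d}\sum_{y\in V^*}\ \sum_{\substack{\deg D=d\\ D\mid H(y)}}\mu(D).
\end{equation*}
If $H(y)=0$, the inner sum is $\mu_d$, which vanishes by \eqref{mobius}. Otherwise it is $O(q^{\epsilon N})$, by the divisor bound. Call $y$ \emph{relevant} if $H(y)$ is nonzero and divisible by some squarefree $D$ of degree $d$. It suffices to show that there are $O(q^{k+3d-2n})$ relevant $y$.

For relevant $y$, take out the greatest common divisor of the entries of $H(y)$ and write
\begin{equation*}
H(y)=G\cdot Q,\qquad G\in S_{e-h},\qquad Q=(Q_0,Q_1,Q_2)\in S_{h-k}\times S_h\times S_{h+k},
\end{equation*}
where $Q_0,Q_1,Q_2$ have no common zero on $\PP$. A cross product is orthogonal to both of its factors, so
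\begin{equation}\label{linear}
Q_0y_0+Q_1y_1+Q_2y_2=0,\qquad Q_0y_1+Q_1y_2+Q_2y_3=0.
\end{equation}
Since $D\mid G$, we have $h\leq e-d=d-n-4$. As $d\leq 2n$, this implies $3h\leq e$. We also have $h\geq 0$. Otherwise $Q_0=Q_1=0$, so $y_2=0$ by \eqref{linear}, and $H(y)=(0,0,-y_1^2)$. The squarefree divisor $D$ would then divide the nonzero element $y_1$ of $S_{d-2-i}$, which is impossible.

For each $h\geq 0$ there are $O(q^{3h+k})$ choices of $Q$. Fix one that arises from a relevant $y$. The left-hand sides of \eqref{linear} define a map of vector bundles
\begin{equation*}
\bigoplus_{r=0}^3\cO(d-2-m_r)\longrightarrow\cO(h+d-2-i)\oplus\cO(h+d-2-j).
\end{equation*}
It is surjective, because the rows $(Q_0,Q_1,Q_2,0)$ and $(0,Q_0,Q_1,Q_2)$ are independent at every point. The source has degree $2e$ and the target has degree $e+2h$. By Theorem \ref{split}, the kernel is isomorphic to $\cO(s)\oplus\cO(t)$, with $s\geq t$ and $s+t=e-2h$. Its global sections are the solutions $y\in V^*$ of \eqref{linear}.

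If $t\geq 0$, there are exactly $q^{e-2h+2}$ solutions. If $t<0$, the solutions are $y=gy'$ with $g\in S_s$, for a fixed $y'\in\prod_rS_{d-2-m_r-s}$. For our relevant $y$, the identity $H(y)=g^2H(y')$ shows that $g^2\mid G$. Hence $s\leq(e-h)/2\leq e-2h$, where we used $3h\leq e$. In both cases there are at most $q^{e-2h+2}$ solutions. The number of relevant $y$ is therefore
\begin{equation*}
\ll\sum_{0\leq h\leq d-n-4}q^{3h+k}q^{e-2h}\ll q^{k+3d-2n}.\qedhere
\end{equation*}
\end{proof}

\subsection{The three ranges}
\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $N\geq 6$. All forms in $V^0$ are degenerate, and $2j+d=k+N$. So Lemmas \ref{trivial} and \ref{degenerate} give
\begin{equation*}
\Sigma_d(V^\nd)=\Sigma_d(V\setminus V^0)+O\big(q^{k+N+\epsilon N}\big).
\end{equation*}

Suppose first that $j\geq N/3$, which means that $d\leq 2j-i$. By \eqref{reduction}, the coefficient $f_3$ is equidistributed in $\kappa_D$ for every squarefree $D$ of degree $d$. Fix $f_0,f_1,f_2$. Each point $(x:1)$ of $\PP(\kappa_P)$ is a zero of $f$ for exactly one value of $f_3$ in $\kappa_P$, while $(1:0)$ is a zero exactly when $P\mid f_0$. So the mean of $\lambda_P(f)$ over $f_3\in\kappa_P$ is $1$ if $P\mid f_0$, and $0$ otherwise. Taking the product over $P\mid D$, we see that $\sum_{f\in V\setminus V^0}\lambda_D(f)=W(i,j,d)$. Thus $\Sigma_d(V\setminus V^0)=\mu_dW(i,j,d)$, as required.

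Now suppose that $j<N/3$. Then $d\geq N-2j>N/3\geq 2$, so $\mu_d=0$. It remains to show that $\Sigma_d(V^0)$ and $\Sigma_d(V)$ are both $O(q^{k+4N/3+\epsilon N})$. We have
\begin{equation*}
\#V^0=q^{n+2k+2},\qquad \#V\leq q^{2i+2}\,\#V^0=q^{2n+k+4}.
\end{equation*}
Lemma \ref{trivial} gives $\Sigma_d(V^0)\ll q^{2k+N+\epsilon N}$, which suffices because $k\leq j<N/3$. It also gives $\Sigma_d(V)\ll q^{k+n+N+\epsilon N}$, which suffices if $n\leq N/3$. Finally, if $n>N/3$, then $3\leq d<2N/3<2n$, and Lemma \ref{dual} gives the required bound for $\Sigma_d(V)$.
\end{proof}

\section{Counting cubic fields}\label{fields}
\subsection{The generating function}
We insert Proposition \ref{key} into Proposition \ref{sieve}. There are at most $(N+1)^2$ triples $(i,j,d)$ with sum $N$, we have $\gamma_k\geq q^k$, and $1/Z(u)$ is a polynomial. So, up to an error $O(q^{4N/3+\epsilon N})$, the number $\Theta(N)$ is the coefficient of $u^N$ in
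\begin{equation*}
\Phi(u)=\frac{1}{Z(u)}\sum_{0\leq i\leq j}\ \sum_{d\geq 0}\frac{\mu_dW(i,j,d)}{\gamma_{j-i}}\,u^{i+j+d}=(1-u)(1-qu)\big(\Phi_1(u)+\Phi_2(u)\big),
\end{equation*}
where $\Phi_1$ and $\Phi_2$ come from the two terms of \eqref{Wdef}. By \eqref{gamma},
\begin{equation*}
\Gamma(u):=\sum_{k\geq 0}\frac{u^k}{\gamma_k}=\frac{1+u}{q(q-1)(q^2-1)(1-u/q)}.
\end{equation*}
In $\Phi_1$ only terms with $m=2i-j-d\geq 0$ occur. We sum over $m,d,k\geq 0$, using $j=m+d+2k$ and $i+j+d=2m+3d+3k$. In $\Phi_2$ we sum over $i,d,k\geq 0$, using $j=i+k$. In both cases the three sums separate, and \eqref{sections} gives
\begin{align*}
\Phi_1(u)&=(q-1)q^3\,\frac{Z(q^3u^2)}{Z(q^3u^3)}\,\Gamma(q^6u^3)=\frac{q^2}{q^2-1}\cdot\frac{(1-q^3u^3)(1-q^4u^3)(1+q^6u^3)}{(1-q^3u^2)(1-q^4u^2)(1-q^5u^3)},\\
\Phi_2(u)&=(q-1)q^2\,\frac{Z(q^2u^2)}{Z(u)}\,\Gamma(q^3u)=\frac{q}{q^2-1}\cdot\frac{(1-u)(1-qu)(1+q^3u)}{(1-q^3u^2)(1-q^2u^2)(1-q^2u)}.
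\end{align*}

We now find the poles of $\Phi$ in the disc $\abs{u}<q^{-1}$, all of which are simple. There is none at $u=-q^{-2}$, because $1+q^6u^3$ vanishes there. Nor is there one where $q^3u^2=1$. At such a point, the expressions above for $(1-q^3u^2)\Phi_1$ and $(1-q^3u^2)\Phi_2$ agree factor by factor, except for
\begin{equation*}
\frac{q^2}{1-q^4u^2}=-\frac{q^2}{q-1}\qquad\text{and}\qquad\frac{q}{1-q^2u^2}=\frac{q^2}{q-1},
\end{equation*}
so the two residues cancel.

At $u=q^{-2}$, the function $(1-q^2u)\Phi(u)$ takes the value $C_1+(1-q^{-2})$. The second summand comes from $\Phi_2$, and the first, from $\Phi_1$, is
\begin{equation*}
C_1=\frac{(1-q^{-2})(1-q^{-3})}{1-q^{-1}}=\frac{(q^2-1)(q^3-1)}{q^4(q-1)}.
\end{equation*}

Finally, suppose that $q^5u^3=1$, and put $w=q^3u^2$. Then $w^2=qu$, $w^3=q^{-1}$, $w^5=u$ and $w^{-2}=q^4u^2$. The value of $(1-q^5u^3)\Phi(u)$ at this point is
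\begin{align*}
\frac{q^2-1}{q}\cdot\frac{(1-w^5)(1-w^2)}{(1-w)(1-w^{-2})}&=-\frac{q^2-1}{q}\big(w^2+w^3+w^4+w^5+w^6\big)\\
&=-\frac{q^2-1}{q}\big(q^{-2}(q+1)+(q+1)u+q^2u^2\big).
\end{align*}

It follows that $\Phi(u)$ differs from
\begin{equation*}
\frac{C_1+1-q^{-2}}{1-q^2u}-\frac{q^2-1}{q}\cdot\frac{q^{-2}(q+1)+(q+1)u+q^2u^2}{1-q^5u^3}
\end{equation*}
by a function that is holomorphic for $\abs{u}<q^{-1}$, and whose coefficients are thus $O(q^{4N/3})$. The coefficient of $u^N$ in the last fraction is $q^{5N/3}$ times $q^{-2}(q+1)$, $q^{-5/3}(q+1)$ or $q^{-4/3}$, according as $N\equiv 0$, $1$ or $2\bmod 3$. This equals $C_2(2N)q^{5N/3}$. With $M=2N$ and $Y=q^M$, we have shown that
\begin{equation}\label{etale}
\Theta(N)=\big(C_1+1-q^{-2}\big)Y-\frac{q^2-1}{q}\,C_2(M)\,Y^{5/6}+O\big(Y^{2/3+\epsilon}\big).
\end{equation}

\subsection{From \'etale algebras to fields}
\begin{proof}[Proof of Theorem \ref{main}]
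We may assume that $N\geq 2$. The algebras counted by $\Theta(N)$ that are not fields are then the products $K\times K(\sqrt{g})$, where $g\in S_{2N}$ has squarefree divisor. Each squarefree divisor of degree $2N$ gives two such algebras, and each has weight $1/2$. Their total weight is the coefficient of $u^{2N}$ in
\begin{equation*}
\frac{Z(u)}{Z(u^2)}=\frac{(1+u)(1-qu^2)}{1-qu},
\end{equation*}
which is $(1-q^{-2})Y$.

A cubic field $L$ has weight $1$ unless it is cyclic, in which case it has weight $1/3$. A cyclic $L$ has discriminant $2D$, with $D$ squarefree of degree $N$. Put $K'=\mathbb{F}_{q^2}(T)$. The cyclic sextic extension $LK'$ of $K$ determines $L$. By Kummer theory, $LK'=K'(\sqrt[3]{g})$ for a cubefree $g\in\mathbb{F}_{q^2}[T]$ whose prime factors lie above $D$. At most two primes of $K'$ lie above each prime of $D$, so there are $O(\tau(D)^4)$ choices of $g$. Hence there are $O(q^{N+\epsilon N})$ cyclic fields, and
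\begin{equation*}
\#\mathcal{F}(Y)=\Theta(N)-(1-q^{-2})Y+O\big(Y^{1/2+\epsilon}\big).
\end{equation*}
The theorem now follows from \eqref{etale}.
\end{proof}

\begin{thebibliography}{BTT}
\bibitem[A1]{A1} V. Ahlquist, ``On the counting function of cubic function fields,'' Preprint, 2025, arXiv:2504.12160.
\bibitem[A2]{A2} V. Ahlquist, ``Averages of Artin characters and their relation to the Davenport--Heilbronn theorem,'' Preprint, 2026, arXiv:2610.01837.
\bibitem[BST]{BST} M. Bhargava, A. Shankar, and J. Tsimerman, ``On the Davenport--Heilbronn theorems and second order terms,'' \textit{Invent. Math.}, vol. 193, no. 2, pp. 439--499, 2013.
\bibitem[BS]{BS} M. Bhargava and A. Shnidman, ``On the number of cubic orders of bounded discriminant having automorphism group $C_3$, and related problems,'' \textit{Algebra Number Theory}, vol. 8, no. 1, pp. 53--88, 2014.
\bibitem[BTT]{BTT} M. Bhargava, T. Taniguchi, and F. Thorne, ``Improved error estimates for the Davenport--Heilbronn theorems,'' \textit{Math. Ann.}, vol. 389, no. 4, pp. 3471--3512, 2024.
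\bibitem[DW]{DW} B. Datskovsky and D. Wright, ``Density of discriminants of cubic extensions,'' \textit{J. Reine Angew. Math.}, vol. 386, pp. 116--138, 1988.
\bibitem[DH]{DH} H. Davenport and H. Heilbronn, ``On the density of discriminants of cubic fields. II,'' \textit{Proc. Roy. Soc. London Ser. A}, vol. 322, no. 1551, pp. 405--420, 1971.
\bibitem[HM]{HM} M. Hazewinkel and C. F. Martin, ``A short elementary proof of Grothendieck's theorem on algebraic vectorbundles over the projective line,'' \textit{J. Pure Appl. Algebra}, vol. 25, no. 2, pp. 207--211, 1982.
\bibitem[K]{Kural} M. Kural, ``The geometry of secondary terms in arithmetic statistics,'' Preprint, 2025, arXiv:2504.17909.
\bibitem[O]{OD} E. M. O'Dorney, ``Reflection theorems for number rings,'' Preprint, 2021, arXiv:2107.04727.
\bibitem[P]{Poonen} B. Poonen, ``The moduli space of commutative algebras of finite rank,'' \textit{J. Eur. Math. Soc.}, vol. 10, no. 3, pp. 817--836, 2008.
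\bibitem[R]{Roberts} D. Roberts, ``Density of cubic field discriminants,'' \textit{Math. Comp.}, vol. 70, no. 236, pp. 1699--1705, 2001.
\bibitem[S]{Serre} J.-P. Serre, \textit{Trees}. Berlin: Springer-Verlag, 1980.
\bibitem[TT1]{TT} T. Taniguchi and F. Thorne, ``Secondary terms in counting functions for cubic fields,'' \textit{Duke Math. J.}, vol. 162, no. 13, pp. 2451--2508, 2013.
\bibitem[TT2]{TTOrb} T. Taniguchi and F. Thorne, ``Orbital exponential sums for prehomogeneous vector spaces,'' \textit{Amer. J. Math.}, vol. 142, no. 1, pp. 177--213, 2020.
\bibitem[W]{Wood} M. M. Wood, ``Parametrizing quartic algebras over an arbitrary base,'' \textit{Algebra Number Theory}, vol. 5, no. 8, pp. 1069--1094, 2011.
\bibitem[Z]{Zhao} Y. Zhao, \textit{On sieve methods for varieties over finite fields}. Ph.D. dissertation, University of Wisconsin--Madison, 2013.
\end{thebibliography}
\end{document}
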